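\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Nm}{\mathcal N}
\newcommand{\Om}{\Omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\title[Maximizers for log-concave kernels]
{Uniqueness and log-concavity of maximizers\\ for log-concave kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sharp \(L^p\to L^q\) inequalities with Gaussian kernels have Gaussian
maximizers. We prove the log-concave counterpart of this theorem, in every
dimension and for multilinear forms, when the conjugate exponents are
integers. For regular log-concave kernels on products of convex bodies, the
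superlinear Euler--Lagrange system has exactly one positive solution, and
that solution is log-concave. For arbitrary log-concave kernels, the sharp
constant is determined by log-concave functions and satisfies a
Pr\'ekopa--Leindler inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let \(T\) be an integral operator with a positive kernel. The problem of
maximizing \(\|Tf\|_q/\|f\|_p\) changes character at \(q=p\). For
\(q\leq p\) it belongs to Perron--Frobenius theory, and positivity leads to
uniqueness \cite{Boyd}. For \(q>p\) the Euler--Lagrange equation is
superlinear. It may have several positive solutions, and a solution found
within a preferred class of functions need not be a maximizer.

In particular, suppose that the kernel is log-concave. By Pr\'ekopa's
theorem \cite{Prekopa}, the Euler--Lagrange map preserves log-concavity,
so one expects a log-concave critical point. We ask whether it is the only
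positive one, and whether it gives the sharp constant.

We formulate the question for multilinear forms. Let \(k\geq2\) and
\(E=\R^{n_1}\times\dots\times\R^{n_k}\). For a nonnegative Radon measure
\(\kappa\) on \(E\), set
\[
 \Nm(\kappa)=\sup\Bigl\{\int_E\prod_{j=1}^kf_j(x_j)\dd\kappa(x):
 f_j\geq0\text{ continuous},\ \|f_j\|_{p_j}\leq1\Bigr\}.
\]
If \(\kappa\) has a density \(K\), we write \(\Nm(K)\), and continuity of
the \(f_j\) may be dropped. Throughout the paper we assume that
\begin{equation}\label{eq:exponents}
 d_j:=\frac{p_j}{p_j-1}\in\{2,3,4,\dots\},\qquad j=1,\dots,k.
\end{equation}
For \(k=2\), \(\Nm(K)\) is an operator norm from \(L^{p_2}\) to
\(L^{d_1}\), such as the \(L^2\to L^4\) or \(L^{3/2}\to L^3\) norm. Put
\[
 T_jf(x_j)=\int K(x)\prod_{i\neq j}f_i(x_i)\dd x_i.
\]
We call \(f=(f_1,\dots,f_k)\) a \emph{critical tuple} if, for some
\(\lambda>0\),
\begin{equation}\label{eq:EL}
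 T_jf=\lambda f_j^{p_j-1},\qquad f_j\geq0,\qquad \|f_j\|_{p_j}=1
 \qquad(j=1,\dots,k).
\end{equation}
Maximizers are always taken nonnegative and normalized. Each of them is a
critical tuple, by the equality case of H\"older's inequality.

For Gaussian kernels the maximizers are well understood. After the work of
Beckner \cite{Beckner} and Brascamp and Lieb \cite{BL}, Lieb proved that the
sharp constant is determined by Gaussian functions \cite{Lieb}. His
argument rotates two copies of the kernel into each other, which is special
to Gaussians. For general convolution kernels, existence of a maximizer was
proved by Kalachev and Sadov \cite{KS}.

Under \eqref{eq:exponents}, equations of the form \eqref{eq:EL} also
describe homogeneous Markov fields on regular trees \cite{Zachary}, and
uniqueness has been studied in that language for scalar variables. It holds
for positive kernels of small oscillation \cite{EHR2}, but fails for
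general positive kernels \cite{EHR1}. Gamarnik and Ramanan proved it for
the continuous hard-core model \cite{GR}. Lacker and Zhang proved it under
a quantitative condition relating the confining potential to the
interaction \cite{LZ}. Our first result requires no smallness, symmetry or
strict convexity, and holds in all dimensions.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:exponents}. Let \(\Om_j\subset\R^{n_j}\) be compact convex
sets with nonempty interior, and let \(\Om=\prod_j\Om_j\). Let
\(\phi:E\to\R\) be convex with locally Lipschitz gradient. Then the kernel
\(K=e^{-\phi}\one_\Om\) has exactly one critical tuple. It is the unique
maximizer, and each of its components is log-concave.
\end{theorem}

For convolution operators, translations are the only source of
nonuniqueness.

\begin{theorem}\label{thm:convolution}
Assume \eqref{eq:exponents} with \(k=2\) and \((d_1,d_2)\neq(2,2)\). Let
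\(W:\R^n\to\R\) be strictly convex, with \(\nabla W\) Lipschitz and
\(e^{-W}\) integrable. Then the kernel \(K(x_1,x_2)=e^{-W(x_1-x_2)}\) has
exactly one critical pair up to a common translation. This pair is a
maximizer, and both components are log-concave.
\end{theorem}

The statement about sharp constants needs no regularity. For
\(0<\theta<1\), consider the condition
\begin{equation}\label{eq:PL-hyp}
 \kappa\bigl((1-\theta)A+\theta B\bigr)\geq
 \kappa_0(A)^{1-\theta}\kappa_1(B)^\theta
 \qquad\text{for all compact }A,B\subset E.
\end{equation}
A Radon measure \(\kappa\) is \emph{log-concave} if this holds for all
\(\theta\) with \(\kappa_0=\kappa_1=\kappa\). Such a measure may be infinite
or supported on a subspace, so Brascamp--Lieb forms with log-concave
weights are included.

\begin{theorem}\label{thm:general}
Assume \eqref{eq:exponents}.
\begin{enumerate}
\item[(i)] If \(\kappa\) is log-concave, the supremum defining
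\(\Nm(\kappa)\) may be restricted to log-concave functions.
\item[(ii)] If \(\kappa_0,\kappa_1\) are nonzero and log-concave, and
\(\kappa\) satisfies \eqref{eq:PL-hyp}, then
\[
 \Nm(\kappa)\geq\Nm(\kappa_0)^{1-\theta}\Nm(\kappa_1)^\theta.
\]
\end{enumerate}
\end{theorem}

One consequence is a Brunn--Minkowski inequality for the sharp Nikolskii
constants. For a convex body \(C\subset\R^n\), let \(A_q(C)\) be the best
constant in \(\|F\|_q\leq A_q(C)\|F\|_2\), for functions \(F\) whose Fourier
transform is supported in \(C\).

\begin{corollary}\label{cor:Nikolskii}
Let \(q\geq4\) be an even integer and \(\beta=n(\frac12-\frac1q)\). For all
convex bodies \(C_0,C_1\subset\R^n\),
\[
 A_q(C_0+C_1)^{1/\beta}\geq A_q(C_0)^{1/\beta}+A_q(C_1)^{1/\beta}.
\]
\end{corollary}

Since \(A_\infty(C)=|C|^{1/2}\), the endpoint \(q=\infty\) is the classical
Brunn--Minkowski inequality.

These results have two limits. Condition \eqref{eq:exponents} covers every
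exponent that occurs in the problem on trees, but it is essential to the
proof, and the question for other exponents is not settled here. Also, the
Dirichlet Green function is not log-concave in dimensions at least two.
Theorem~\ref{thm:main} therefore does not apply to the Lane--Emden equation
on convex domains, for which uniqueness was recently proved in the plane
\cite{BCDT,CLPZZ}.

The proof associates with each critical tuple a Gibbs measure on an
infinite tree whose degrees are the \(d_j\). This construction is classical
\cite{Zachary}; its relation to \(\ell^p\to\ell^q\) matrix norms was used
by Galanis, \v Stefankovi\v c and Vigoda \cite{GSV}. The unknown functions
cancel from the conditional distributions, and only the convex function
\(\phi\) remains. We then run two Langevin dynamics with the same noise, as
Funaki and Spohn did for uniformly convex interactions on \(\mathbb Z^n\)
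\cite{FS}. The boundary of a large subtree is not negligible, so summation
by parts is replaced by the mass transport principle \cite{Haggstrom}.
A change of measure at one site takes the place of uniform convexity.

Section~\ref{sec:tree} constructs the Gibbs measure, and
Section~\ref{sec:comparison} compares two such measures.
Theorems~\ref{thm:main} and~\ref{thm:convolution} are proved in
Section~\ref{sec:uniqueness}. Section~\ref{sec:general} deduces
Theorem~\ref{thm:general} and Corollary~\ref{cor:Nikolskii}.

\section{The tree reduction and the Gibbs measure}\label{sec:tree}

We first convert a critical tuple into a probability measure on a tree.
Case (A) is the setting of Theorem~\ref{thm:main}. Case (B) is that of
Theorem~\ref{thm:convolution}, where we put \(\Om_1=\Om_2=\R^n\),
\(\phi(x)=W(x_1-x_2)\), \(w=e^{-W}\) and \(\check w(x)=w(-x)\). After
exchanging the variables we may assume \(d_1\geq3\) in case (B). In both
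cases \(\nabla\phi\) is Lipschitz on \(\Om\).

\subsection{The marginals of a critical tuple}

Given a critical tuple, set
\[
 u_j=f_j^{p_j-1},\qquad \rho_j=f_j^{p_j},\qquad
 \pi(x)=\lambda^{-1}K(x)\prod_jf_j(x_j).
\]
Since \((p_j-1)(d_j-1)=1\),
\begin{equation}\label{eq:powers}
 f_j=u_j^{d_j-1},\qquad \rho_j=u_j^{d_j}.
\end{equation}
By \eqref{eq:EL}, \(\pi\) is a probability density on \(\Om\) with
marginals \(\rho_1,\dots,\rho_k\).

\begin{lemma}\label{lem:moments}
Each \(u_j\) is positive and continuous on \(\Om_j\), and each \(\rho_j\)
has a finite second moment.
\end{lemma}

\begin{proof}
In case (A) this is immediate from \eqref{eq:EL}. In case (B), the
integrable log-concave function \(w\) decays exponentially. Hence
\[
 u_1=\lambda^{-1}w*f_2,\qquad u_2=\lambda^{-1}\check w*f_1
\]
are convolutions of functions in dual Lebesgue spaces. They are positive
and continuous, and tend to zero at infinity. In particular
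\(f_2\leq Cu_2\), and therefore
\[
 u_1\leq G*(au_1),\qquad G=w*\check w,\qquad a=C'u_1^{d_1-2}.
\]
Choose \(\eta>0\) with \(M=\int G(x)e^{\eta|x|}\dd x<\infty\). As
\(d_1\geq3\), we have \(a\leq1/(2M)\) outside a ball. The bounded weights
\(\omega_L(x)=e^{\eta\min(|x|,L)}\) satisfy
\(\omega_L(x)\leq e^{\eta|x-y|}\omega_L(y)\). Thus
\[
 \|\omega_Lu_1\|_\infty\leq M\|a\omega_Lu_1\|_\infty
 \leq\tfrac12\|\omega_Lu_1\|_\infty+C'',
\]
with \(C''\) independent of \(L\). So \(u_1\) decays exponentially, and
then so does \(u_2\).
\end{proof}

\subsection{The tree}

Consider the infinite bipartite tree whose vertices are \emph{cells} and
\emph{sites}, where each site \(v\) has a type \(j(v)\in\{1,\dots,k\}\),
and where
\begin{itemize}
\item each cell is adjacent to exactly one site of each type;
\item each site of type \(j\) is adjacent to exactly \(d_j\) cells.
\end{itemize}
These rules determine the tree outward from any cell. Hence the group
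\(\Gamma\) of type-preserving automorphisms is transitive on cells.

We write \(\Om_v,d_v,u_v,\rho_v\) for the objects with index \(j(v)\).
A configuration is a point \(x\in\prod_v\Om_v\). For a cell \(a\), let
\(x_a\in\Om\) be the tuple of values at its \(k\) sites.

A probability measure \(\mu\) on configurations is a \emph{Gibbs measure}
if, for each finite set \(S\) of sites, the conditional density of
\((x_v)_{v\in S}\) given the other coordinates is proportional to
\(e^{-H_S}\) on \(\prod_{v\in S}\Om_v\), where
\[
 H_S(x)=\sum_{a\text{ adjacent to }S}\phi(x_a).
\]
We call \(\mu\) \emph{admissible} if it is a \(\Gamma\)-invariant Gibbs
measure and each \(x_v\) has a finite second moment.

\begin{proposition}\label{prop:Gibbs}
For every critical tuple there is an admissible measure under which each
\(x_a\) has density \(\pi\).
\end{proposition}

\begin{proof}
Let \(A\) be a finite nonempty set of cells which, together with the set
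\(S(A)\) of adjacent sites, forms a connected subtree. Let \(r_A(v)\) be
the number of cells of \(A\) adjacent to \(v\), and put
\begin{equation}\label{eq:mA}
 m_A(x)=\prod_{a\in A}\pi(x_a)\prod_{v\in S(A)}\rho_v(x_v)^{1-r_A(v)}.
\end{equation}
For a single cell, \(m_A=\pi\). A new cell \(b\) attached to the subtree
meets it at exactly one site \(v\). Adding \(b\) multiplies \(m_A\) by
\(\pi(x_b)/\rho_v(x_v)\), whose integral over the \(k-1\) new coordinates
is one. The \(m_A\) are therefore consistent probability densities.
Kolmogorov's theorem gives a measure \(\mu\) with these marginals. It is
\(\Gamma\)-invariant, and it has finite second moments by
Lemma~\ref{lem:moments}.

By \eqref{eq:powers}, the total exponent of \(u_v\) in \eqref{eq:mA} is
\[
 (d_v-1)r_A(v)+d_v(1-r_A(v))=d_v-r_A(v).
\]
Consequently
\[
 m_A(x)=\lambda^{-|A|}\prod_{a\in A}e^{-\phi(x_a)}
 \prod_{v\in S(A)}u_v(x_v)^{d_v-r_A(v)}.
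\]
If \(A\) contains every cell adjacent to \(S\), no factor \(u_v\) with
\(v\in S\) remains. The conditional density on \(S\), given the coordinates
in \(S(A)\setminus S\), is then proportional to \(e^{-H_S}\). This holds
for all large \(A\), so \(\mu\) is a Gibbs measure.
\end{proof}

\section{Comparison of two Gibbs measures}\label{sec:comparison}

This section constructs a dynamics that preserves every admissible measure
and uses it to couple two of them.

\subsection{The Langevin dynamics}

We use two standard facts. Let \(D\) be a convex body or a whole Euclidean
space.

First, for each continuous path \(y\) with \(y(0)\in D\), there is a unique
decomposition \(\xi=y-\ell\) with the following properties: \(\xi\) stays
in \(D\); \(\ell\) is continuous and locally of bounded variation, with
\(\ell(0)=0\); and
\begin{equation}\label{eq:normal}
 \langle\xi-\zeta,\mathrm d\ell\rangle\geq0
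 \quad\text{for every continuous path }\zeta\text{ in }D.
\end{equation}
The Skorokhod map \(y\mapsto\xi\) is continuous for locally uniform
convergence \cite{Tanaka}. On a whole space, \(\ell=0\). By uniqueness, on
a product domain the map acts on each factor separately.

Second, suppose that \(\nabla H\) is Lipschitz and \(e^{-H}\) is integrable
on \(D\). Then the reflected equation
\(\mathrm d\xi=\sqrt2\dd B-\nabla H(\xi)\dd t-\mathrm d\ell\) has a unique
strong solution, and it preserves the probability measure proportional to
\(e^{-H}\one_D\); see \cite{Tanaka,BEL}.

Let \(B=(B_v)\) be independent standard Brownian motions, with \(B_v\) in
\(\R^{n_{j(v)}}\). Write \(\nabla_j\) for the gradient in the \(j\)-th
factor of \(E\), and put
\[
 b_v(x)=\sum_{a\text{ adjacent to }v}\nabla_{j(v)}\phi(x_a).
\]
We consider the system
\begin{equation}\label{eq:SDE}
 X_v(t)=x_v+\sqrt2B_v(t)-\int_0^tb_v(X(s))\dd s-\ell_v(t),
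\end{equation}
with reflection in \(\Om_v\). Suppose that \(X\) and \(X'\) satisfy the
equation at \(v\) with the same \(B_v\). Then \(X_v-X_v'\) is locally of
bounded variation, and \eqref{eq:normal} gives
\begin{equation}\label{eq:pathwise}
 \mathrm d|X_v-X_v'|^2\leq-2\langle X_v-X_v',b_v(X)-b_v(X')\rangle\dd t.
\end{equation}

\begin{lemma}\label{lem:dynamics}
Let \(\mu\) be admissible, and let \(x\) have law \(\mu\) and be
independent of \(B\). There is an adapted solution \(X=\Psi_\mu(x,B)\) of
\eqref{eq:SDE} such that \(X(t)\) has law \(\mu\) for every \(t\).
Moreover, \(\Psi_\mu(\gamma x,\gamma B)=\gamma\Psi_\mu(x,B)\) almost
surely, for each \(\gamma\in\Gamma\).
\end{lemma}

\begin{proof}
For a finite set \(S\) of sites, let \(X^S\) solve \eqref{eq:SDE} for
\(v\in S\), with the other coordinates held fixed. This is the
finite-dimensional diffusion with potential \(H_S\). By the Gibbs property,
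\(X^S(t)\) has law \(\mu\). Hence, for any finite \(S,S'\) and all \(v,t\),
\[
 \Ex|X_v^S(t)-X_v^{S'}(t)|^2\leq M:=4\max_{v'}\Ex|x_{v'}|^2.
\]
For \(v\in S\cap S'\), \eqref{eq:pathwise} and the Lipschitz bound on
\(\nabla\phi\) yield
\[
 \Ex\sup_{s\leq t}|X_v^S(s)-X_v^{S'}(s)|^2
 \leq C\int_0^t\max_{v'}\Ex|X_{v'}^S(s)-X_{v'}^{S'}(s)|^2\dd s,
\]
where \(v'\) ranges over the sites sharing a cell with \(v\), including
\(v\) itself. If \(S\cap S'\) contains all sites within \(R\) such steps of
\(v\), iteration bounds the left side by \(M(Ct)^R/R!\).

Thus, as \(S\) exhausts the sites, \(X_v^S\) converges in \(L^2\), uniformly
on bounded time intervals. The limit does not depend on the exhaustion,
which gives the equivariance. It has law \(\mu\) at each time, and it solves
\eqref{eq:SDE} by continuity of the Skorokhod map.
\end{proof}

\subsection{The optimal invariant coupling}

\begin{proposition}\label{prop:coupling}
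Let \(\mu,\mu'\) be admissible. There are solutions \(X,X'\) of
\eqref{eq:SDE}, driven by the same \(B\), whose initial values have laws
\(\mu,\mu'\) and are jointly independent of \(B\), such that almost surely
\begin{equation}\label{eq:rigid}
 \nabla\phi(X_a(t))=\nabla\phi(X_a'(t)),\qquad
 |X_v(t)-X_v'(t)|=|X_v(0)-X_v'(0)|
\end{equation}
for all cells \(a\), all sites \(v\) and all \(t\geq0\).
\end{proposition}

\begin{proof}
\noindent\emph{Step 1: the choice of coupling.}
Fix a cell \(o\) with sites \(v_1,\dots,v_k\), listed by type. For a
\(\Gamma\)-invariant coupling \(P\) of \(\mu\) and \(\mu'\), define
\[
 \mathcal C(P)=\sum_{j=1}^k\frac1{d_j}\int|x_{v_j}-x'_{v_j}|^2\dd P.
\]
The invariant couplings form a weakly compact set containing
\(\mu\otimes\mu'\). On this set \(\mathcal C\) is finite and lower
semicontinuous, so it has a minimizer \(P_0\).

Take \((x,x')\) with law \(P_0\), independent of \(B\), and put
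\[
 X=\Psi_\mu(x,B),\qquad X'=\Psi_{\mu'}(x',B),\qquad Z=X-X'.
\]
By Lemma~\ref{lem:dynamics}, the law \(P_t\) of \((X(t),X'(t))\) is again
an invariant coupling of \(\mu\) and \(\mu'\). Therefore
\begin{equation}\label{eq:minimal}
 \mathcal C(P_t)\geq\mathcal C(P_0).
\end{equation}

\medskip
\noindent\emph{Step 2: mass transport.}
Each of the \(d_j\) cells adjacent to \(v_j\) is carried to \(o\) by an
element of \(\Gamma\). This element fixes \(v_j\), since it preserves types.
Invariance of \(P_t\) therefore gives, at each time,
\[
 \Ex\langle Z_{v_j},b_{v_j}(X)-b_{v_j}(X')\rangle
 =d_j\,\Ex\langle Z_{v_j},\nabla_j\phi(X_o)-\nabla_j\phi(X_o')\rangle.
\]
Divide by \(d_j\), sum over \(j\), and use \eqref{eq:pathwise}. We obtain
\begin{equation}\label{eq:dissipation}
 \mathcal C(P_t)\leq\mathcal C(P_0)
 -2\int_0^t\Ex\langle X_o-X_o',\nabla\phi(X_o)-\nabla\phi(X_o')\rangle\dd s.
\end{equation}

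\medskip
\noindent\emph{Step 3: the equality case.}
The inner product in \eqref{eq:dissipation} is nonnegative, because
\(\phi\) is convex. By \eqref{eq:minimal} and continuity of the paths, it
almost surely vanishes at all times.

Suppose that \(\langle z-z',\nabla\phi(z)-\nabla\phi(z')\rangle=0\). This
quantity is the sum of the two nonnegative numbers
\[
 \phi(z')-\phi(z)-\langle\nabla\phi(z),z'-z\rangle,\qquad
 \phi(z)-\phi(z')-\langle\nabla\phi(z'),z-z'\rangle,
\]
so both vanish. Then \(z'\) minimizes
\(\phi-\langle\nabla\phi(z),\cdot\rangle\) on \(E\), whence
\(\nabla\phi(z')=\nabla\phi(z)\). This proves the first identity in
\eqref{eq:rigid} for \(o\), and by invariance for every cell.

It follows that \(b_v(X)=b_v(X')\). By \eqref{eq:pathwise}, each
\(|Z_v(t)|\) is nonincreasing. In view of \eqref{eq:minimal}, it is almost
surely constant.
\end{proof}

\section{Uniqueness and log-concavity}\label{sec:uniqueness}

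We now apply the comparison to two critical tuples. A separate construction
shows that the unique critical tuple is log-concave.

\subsection{Kernels on convex bodies}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\noindent\emph{Step 1: uniqueness.}
Let \(\mu,\mu'\) be the measures of Proposition~\ref{prop:Gibbs} for two
critical tuples \(f,f'\). Take \(X,X'\) from
Proposition~\ref{prop:coupling}, and fix a site \(v\). Choose
\(z\in\Om_v\) of maximal Euclidean norm. Then
\begin{equation}\label{eq:exposed}
 |y-z|^2\leq2\langle z-y,z\rangle\qquad(y\in\Om_v).
\end{equation}

Let \(M>0\). By the Cameron--Martin theorem there is an equivalent
probability measure \(\mathbb Q\) under which
\(B_v(t)-Mzt/\sqrt2\), \(0\leq t\leq1\), is a Brownian motion. Its density
depends only on \(B_v\). Thus the initial values and the other Brownian
motions keep their joint law and remain independent of \(B_v\).

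The drift \(b_v\) is bounded. It\^o's formula, \eqref{eq:normal} and
\eqref{eq:exposed} give
\[
 \Ex_{\mathbb Q}|X_v(1)-z|^2\leq\Ex_{\mathbb Q}|X_v(0)-z|^2+C
 -M\int_0^1\Ex_{\mathbb Q}|X_v(t)-z|^2\dd t,
\]
with \(C\) independent of \(M\). The last integral is therefore at most
\(C'/M\). The same estimate holds for \(X_v'\). The almost sure identities
\eqref{eq:rigid} remain valid under \(\mathbb Q\), so
\[
 \Ex|X_v(0)-X_v'(0)|^2
 =\int_0^1\Ex_{\mathbb Q}|X_v(t)-X_v'(t)|^2\dd t\leq\frac{4C'}M.
\]
Letting \(M\to\infty\) gives \(X_v(0)=X_v'(0)\) almost surely. Hence
\(\rho_j=\rho_j'\) for every \(j\), that is, \(f=f'\).

\medskip
\noindent\emph{Step 2: a log-concave critical tuple.}
Let \(L=\max_\Om|\nabla\phi|\), and fix points \(a_j\in\Om_j\). Let
\(\mathcal U\) be the set of tuples \((U_1,\dots,U_k)\) such that \(U_j\) is
convex and \(L\)-Lipschitz on \(\Om_j\), with \(U_j(a_j)=0\). This is a
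compact convex subset of \(\prod_jC(\Om_j)\). For \(U\in\mathcal U\), put
\[
 g_i=e^{-(d_i-1)U_i}\one_{\Om_i},\qquad
 \widetilde U_j=-\log T_jg+\log T_jg(a_j).
\]
Marginals of log-concave functions are log-concave \cite{Prekopa}, so
\(\widetilde U_j\) is convex. It is \(L\)-Lipschitz because \(\phi\) is.
Thus \(U\mapsto\widetilde U\) maps \(\mathcal U\) continuously into itself,
and Schauder's theorem provides a fixed point.

At the fixed point, the log-concave functions \(f_j=g_j/\|g_j\|_{p_j}\)
satisfy \(T_jf=\lambda_jf_j^{p_j-1}\) with \(\lambda_j>0\). Multiplying by
\(f_j\) and integrating shows that the \(\lambda_j\) coincide. So \(f\) is
a critical tuple.

\medskip
\noindent\emph{Step 3: existence of a maximizer.}
On \(\Om\), the kernel is a uniform limit of polynomials. The form
\(\int K\prod_jf_j\) is therefore jointly weakly sequentially continuous on
the unit balls of the reflexive spaces \(L^{p_j}(\Om_j)\). Hence a maximizer
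exists. It is a critical tuple, and by Step~1 it is the tuple of Step~2.
\end{proof}

\subsection{Convolution kernels}

\begin{proof}[Proof of Theorem~\ref{thm:convolution}]
\noindent\emph{Step 1: uniqueness.}
Take two critical pairs and couple their measures as in
Proposition~\ref{prop:coupling}. Since \(\nabla W\) is injective,
\eqref{eq:rigid} shows that \(X_v(0)-X_v'(0)\) takes the same value at the
two sites of each cell. It is therefore a random vector \(h\) independent
of \(v\).

Let \(v_1,v_2,\dots\) be the successive sites of type \(1\) along a ray of
the tree. By \eqref{eq:mA}, \((X_{v_i}(0))_i\) is a stationary Markov chain
with a positive transition density, and so it is ergodic. The same is true
for \(X'\). The ergodic theorem gives, almost surely,
\[
 h=\lim_{N\to\infty}\frac1N\sum_{i=1}^N\bigl(X_{v_i}(0)-X'_{v_i}(0)\bigr)
 =\int y\,(\rho_1-\rho_1')(y)\dd y.
\]
Thus \(h\) is deterministic, and \(\rho_j'=\rho_j(\cdot+h)\) for \(j=1,2\).

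\medskip
\noindent\emph{Step 2: a log-concave maximizer.}
For \(R\geq1\), let \(D_R\subset\R^n\) be the closed ball of radius \(R\)
about the origin. Theorem~\ref{thm:main}, applied on \(D_R\times D_R\),
gives a log-concave maximizer \((f_1^R,f_2^R)\) with value \(\lambda_R\).
These values increase to \(\Nm(K)\), which is finite by Young's inequality.
We have
\[
 f_1^R=(u^R)^{d_1-1}\one_{D_R},\qquad u^R=\lambda_R^{-1}w*f_2^R.
\]
By H\"older's inequality, the \(u^R\) are uniformly bounded and uniformly
equicontinuous on \(\R^n\). Since \(p_1<2\leq d_2\),
\[
 \lambda_R\leq\|\check w*f_1^R\|_{d_2}
 \leq\|w\|_1\|f_1^R\|_\infty^{1-p_1/d_2}.
\]
So \(\|f_1^R\|_\infty\) is bounded below. By equicontinuity there are
\(c,r>0\), independent of \(R\), such that \(f_1^R\geq c\) on some ball of
radius \(r\). Translate the center of that ball to the origin.

If \(f_1^R(y)\geq c/e\), then \(f_1^R\geq c/e\) on the convex hull of \(y\)
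and the ball. As \(\|f_1^R\|_{p_1}=1\), this forces \(|y|<L\) for some
\(L\) independent of \(R\). Log-concavity along rays now gives
\(f_1^R(y)\leq Ce^{-|y|/L}\).

Along a subsequence, the translated \(u^R\) converge locally uniformly, and
the indicators of the translated balls converge almost everywhere to the
indicator of a convex set. By dominated convergence, \(f_1^R\to f_1\) in
\(L^{p_1}\), where \(f_1\) is log-concave, \(\|f_1\|_{p_1}=1\) and
\(\|\check w*f_1\|_{d_2}=\Nm(K)\). Then
\(f_2=(\check w*f_1/\Nm(K))^{d_2-1}\) is log-concave, and \((f_1,f_2)\) is
a maximizer.
\end{proof}

\section{General kernels and the Pr\'ekopa--Leindler inequality}
\label{sec:general}

It remains to prove Theorem~\ref{thm:general}. We obtain concavity in a
parameter by treating the parameter as one more variable, with a large
conjugate exponent.

\begin{proposition}\label{prop:concavity}
Let \(\Om\) be a product of convex bodies, and let \(\phi:\R\times E\to\R\)
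be convex with locally Lipschitz gradient. Then
\(\psi(t)=\log\Nm(e^{-\phi(t,\cdot)}\one_\Om)\) is concave on \([0,1]\).
\end{proposition}

\begin{proof}
Adding \(\varepsilon t^2\) to \(\phi\) subtracts \(\varepsilon t^2\) from
\(\psi\). We may therefore assume that \(\phi-\varepsilon t^2\) is convex
for some \(\varepsilon>0\). Let \(L\) bound \(|\partial_t\phi|\) on
\([0,1]\times\Om\). For \(b\in[-L,L]\) and a normalized nonnegative tuple
\(f\) supported in the \(\Om_j\), put
\[
 g_{b,f}(t)=e^{bt}\int_\Om e^{-\phi(t,x)}\prod_jf_j(x_j)\dd x.
\]
The derivative of \(\log g_{b,f}\) lies in \([b-L,b+L]\). Fix an integer
\(d\geq2\). Integration over an interval of length \(1/d\) containing a
maximum point gives
\begin{equation}\label{eq:Ld}
 c_d\max_{[0,1]}g_{b,f}\leq\|g_{b,f}\|_{L^d[0,1]}\leq\max_{[0,1]}g_{b,f},
 \qquad c_d=d^{-1/d}e^{-2L/d}.
\end{equation}

Apply Theorem~\ref{thm:main} to the kernel \(e^{bt-\phi(t,x)}\) on
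\([0,1]\times\Om\), with conjugate exponent \(d\) in the variable \(t\).
By duality, exactly one tuple \(f^b\) maximizes \(\|g_{b,f}\|_{L^d}\), and
it is log-concave. Write \(g_b=g_{b,f^b}\). By Pr\'ekopa's theorem,
\(\log g_b+\varepsilon t^2\) is concave. Hence \(g_b\) has a unique maximum
point \(\tau(b)\in[0,1]\). The derivative bound gives \(\tau(-L)=0\) and
\(\tau(L)=1\).

We claim that \(\tau\) is continuous. Let \(b_i\to b\), and pass to a
subsequence along which \(f^{b_i}\) converges weakly to some \(f\). As in
Step~3 of the proof of Theorem~\ref{thm:main}, \(g_{b_i}\to g_{b,f}\)
pointwise. The convergence is uniform, since these functions are uniformly
Lipschitz. The maximal value of the \(L^d\) norm is continuous in \(b\), so
\(f\) is a maximizer, and \(f=f^b\). Thus \(g_{b_i}\to g_b\) uniformly,
which proves the claim.

Given \(t_0\in[0,1]\), we may now choose \(b\) with \(\tau(b)=t_0\). For
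every \(f\) and every \(s\in[0,1]\), \eqref{eq:Ld} yields
\[
 e^{bt_0+\psi(t_0)}\geq g_b(t_0)\geq\|g_b\|_{L^d}
 \geq\|g_{b,f}\|_{L^d}\geq c_d\,g_{b,f}(s).
\]
Taking the supremum over \(f\), we find
\[
 \psi(t_0)\geq\psi(s)+b(s-t_0)+\log c_d.
\]
Average this inequality over two points \(s\) with weighted mean \(t_0\).
The term containing \(b\) cancels. Since \(c_d\to1\) as \(d\to\infty\),
\(\psi\) is concave.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\noindent\emph{Step 1: regularization.}
Let \(\gamma_R\) be the centered Gaussian density with covariance
\(R^{-1}I\), on \(E\) or on one of its factors. Let \(Q_R\subset E\) be the
product of the closed balls of radius \(R\) in the factors. For a Radon
measure \(\kappa\), define
\[
 K^R(x)=\int_{|y|\leq R}\gamma_R(x-y)\dd\kappa(y).
\]
For nonnegative \(f_j\) supported in these balls,
\begin{equation}\label{eq:smoothing}
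 \int K^R\prod_jf_j\dd x
 =\int_{|y|\leq R}\prod_j(\gamma_R*f_j)(y_j)\dd\kappa(y).
\end{equation}
Convolution with \(\gamma_R\) does not increase Lebesgue norms, so
\(\Nm(K^R\one_{Q_R})\leq\Nm(\kappa)\). Fatou's lemma, applied in
\eqref{eq:smoothing} to fixed continuous \(f_j\) of compact support, gives
the reverse inequality in the limit. Hence
\begin{equation}\label{eq:norm-limit}
 \lim_{R\to\infty}\Nm(K^R\one_{Q_R})=\Nm(\kappa).
\end{equation}

Suppose that \eqref{eq:PL-hyp} holds, and define \(K_0^R,K_1^R\) in the
same way from \(\kappa_0,\kappa_1\). We claim that
\begin{equation}\label{eq:pointwise-PL}
 K^R\bigl((1-\theta)x+\theta x'\bigr)\geq K_0^R(x)^{1-\theta}K_1^R(x')^\theta.
\end{equation}
Indeed, the compact sets
\(A(x,s)=\{y:|y|\leq R,\ \gamma_R(x-y)\geq e^s\}\) satisfy
\[
 (1-\theta)A(x,s)+\theta A(x',s')\subset
 A\bigl((1-\theta)x+\theta x',(1-\theta)s+\theta s'\bigr).
\]
Moreover, \(K^R(x)=\int_\R e^s\kappa(A(x,s))\dd s\). Thus
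\eqref{eq:pointwise-PL} follows from \eqref{eq:PL-hyp} and the
one-dimensional Pr\'ekopa--Leindler inequality.

In particular, if \(\kappa\) is nonzero and log-concave, then
\(-\log K^R\) is smooth and convex on \(E\) for all large \(R\).

\medskip
\noindent\emph{Step 2: proof of (i).}
We may assume \(\kappa\neq0\). By Theorem~\ref{thm:main}, the kernel
\(K^R\one_{Q_R}\) has a log-concave maximizer \(f^R\). The functions
\(\gamma_R*f_j^R\) are continuous and log-concave, with norms at most one.
By \eqref{eq:smoothing},
\[
 \int\prod_j(\gamma_R*f_j^R)\dd\kappa\geq\Nm(K^R\one_{Q_R}).
\]
Now apply \eqref{eq:norm-limit}.

\medskip
\noindent\emph{Step 3: proof of (ii).}
Fix a large \(R\), and let \(\phi_i=-\log K_i^R\). On \([0,1]\times Q_R\),
define
\[
 \Phi(t,z)=\min\bigl\{(1-t)\phi_0(x)+t\phi_1(x'):
 x,x'\in Q_R,\ z=(1-t)x+tx'\bigr\},
\]
and put \(\Phi=+\infty\) elsewhere. This function is convex, lower
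semicontinuous and bounded below. On \(Q_R\), its slices at \(t=0\) and
\(t=1\) are \(\phi_0\) and \(\phi_1\). By \eqref{eq:pointwise-PL},
\(e^{-\Phi(\theta,\cdot)}\leq K^R\).

The Moreau envelopes
\(\Phi_\delta(\xi)=\inf_\zeta\{\Phi(\zeta)+|\xi-\zeta|^2/(2\delta)\}\) are
convex with Lipschitz gradient. They are bounded below by \(\inf\Phi\), and
they increase pointwise to \(\Phi\) as \(\delta\downarrow0\). For kernels
supported in \(Q_R\), H\"older's inequality gives
\[
 |\Nm(K)-\Nm(K')|\leq C_R\|K-K'\|_{L^D(Q_R)},\qquad D=\max_jd_j.
\]
We may therefore apply Proposition~\ref{prop:concavity} to
\(\Phi_\delta\) and pass to the limit by dominated convergence. This gives
\[
 \Nm(K^R\one_{Q_R})\geq\Nm(e^{-\Phi(\theta,\cdot)})
 \geq\Nm(K_0^R\one_{Q_R})^{1-\theta}\Nm(K_1^R\one_{Q_R})^\theta.
\]
Letting \(R\to\infty\) and using \eqref{eq:norm-limit} proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Nikolskii}]
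Write \(q=2m\), and take \(k=q\) and all \(p_j=2\). Let \(\sigma\) be
Lebesgue measure on the subspace
\[
 \{\xi\in(\R^n)^q:\xi_1+\dots+\xi_m=\xi_{m+1}+\dots+\xi_q\},
\]
in the coordinates \(\xi_1,\dots,\xi_{q-1}\). Let \(\kappa_C\) be its
restriction to \(C^q\). For \(f_j\geq0\) in \(L^2\), put
\(F_j(y)=\int_Cf_j(\xi)e^{2\pi i y\cdot\xi}\dd\xi\). Plancherel's theorem
gives
\[
 \int\prod_jf_j(\xi_j)\dd\kappa_C
 =\int_{\R^n}F_1\cdots F_m\,\overline{F_{m+1}\cdots F_q}\dd y.
\]
H\"older's inequality shows that \(\Nm(\kappa_C)\leq A_q(C)^q\). Since
\(q\) is even, replacing a Fourier transform by its modulus does not
decrease the \(L^q\) norm. Taking all \(f_j\) equal therefore gives
\(\Nm(\kappa_C)=A_q(C)^q\).

The Brunn--Minkowski inequality for \(\sigma\) shows that
\eqref{eq:PL-hyp} holds with \(\kappa_i=\kappa_{C_i}\) and
\(\kappa=\kappa_{(1-\theta)C_0+\theta C_1}\). By
Theorem~\ref{thm:general}(ii),
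\[
 A_q\bigl((1-\theta)C_0+\theta C_1\bigr)\geq A_q(C_0)^{1-\theta}A_q(C_1)^\theta.
\]
By scaling, \(A_q(sC)=s^\beta A_q(C)\). Set \(a_i=A_q(C_i)^{1/\beta}\), and
apply the last inequality to \(C_0/a_0\) and \(C_1/a_1\) with
\(\theta=a_1/(a_0+a_1)\). We obtain
\(A_q(C_0+C_1)\geq(a_0+a_1)^\beta\), as claimed.
\end{proof}

\end{document}
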